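\documentclass[a4paper,leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \textit{#2}}

\title{\bfseries Positive entropic Ricci curvature for the\\ Spectral Fractional Laplacian}
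\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on a compact Riemannian manifold with non-negative Ricci curvature and convex or empty boundary, the operator $(-\Delta)^s$ has strictly positive entropic Ricci curvature for every $s\in(0,1)$. The bound depends only on $s$ and the diameter. It follows that the entropy is uniformly convex along the geodesics of the non-local transport distance, and that the fractional heat flow is its gradient flow. Erbar obtained convexity in 2014 for translation invariant kernels on $\R^n$, by moving both ends of a jump with the same translation. In place of translations we use a diffusion on pairs of points, built from the heat kernel on one-forms, which is reversible for the jump measure. The geometric hypotheses are necessary as $s\to1$. For small $s$, the curvature is positive on every closed manifold, and it tends to $1/2$ as $s\to0$.
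\end{abstract}

\noindent{\footnotesize\textbf{Mathematics Subject Classification (2020):} 35R11, 49Q22, 58J35, 60J76.\\
\textbf{Key words and phrases:} Spectral Fractional Laplacian; Entropic Ricci curvature; Non-local optimal transport; Subordination.}

\section{Introduction}

Convexity of the entropy is one of the main links between diffusion and geometry. The heat equation is the gradient flow of the entropy for the Wasserstein distance \cite{JKO}, and the entropy is convex along Wasserstein geodesics exactly when the Ricci curvature is non-negative \cite{CMS,vRS}. This convexity gives contraction estimates and sharp functional inequalities \cite{OV}.

Jump processes require a different distance, in which mass moves along the jumps. It was found for finite Markov chains in \cite{Maas,Mielke,CHLZ}, and for general jump kernels by Erbar \cite{Erbar}. The modulus of convexity of the entropy for this distance is called the \emph{entropic Ricci curvature} of the process \cite{EM}. Erbar proved that it is non-negative for the fractional Laplacian on $\R^n$.

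His proof rests on translation invariance. This leaves a basic question: does $\Ric\ge0$ on a manifold imply non-negative curvature for the fractional powers of its Laplacian? To the best of our knowledge the question has remained open, even for the Neumann Laplacian of a convex planar domain.

We give a positive answer in the compact case, for fractional powers and for all other pure jump subordinations of Brownian motion. For fractional powers the conclusion is stronger than the hypothesis: the curvature is strictly positive, even when the manifold is flat.

\subsection{Main results}\label{sec:main}

Let $M$ be a compact connected Riemannian manifold of dimension $n\ge1$, with smooth and possibly empty boundary. We write $D$ for its diameter, $m$ for the volume measure normalized by $m(M)=1$, and $\nn$ for the outward normal. We call $\partial M$ \emph{convex} if it is empty or if $\II(X,X)=\nabla_X\nn\cdot X\ge0$ for all $X$ tangent to it. Let $\Delta$ be the Neumann Laplacian, with eigenvalues $0=\lambda_0<\lambda_1\le\dots$ of $-\Delta$ and orthonormal eigenfunctions $e_j$. Let $P_t=e^{t\Delta}$, with kernel $p_t(x,y)$ with respect to $m$.

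Given a non-zero measure $\nu$ on $(0,\infty)$ with $\int\min\{r,1\}\,\nu(dr)<\infty$, we set
\[
\phi(\lambda)=\int(1-e^{-\lambda r})\,\nu(dr),\qquad \Lambda=\phi(-\Delta),\qquad Q_t=e^{-t\Lambda},\qquad J(x,y)=\int p_r(x,y)\,\nu(dr).
\]
The Spectral Fractional Laplacian $\Lambda=(-\Delta)^s$, $s\in(0,1)$, corresponds to
\[
\nu_s(dr)=\frac{s}{\Gamma(1-s)}\,r^{-1-s}\,dr .
\]
Let $\theta(a,b)=\int_0^1a^ub^{1-u}\,du=\frac{a-b}{\log a-\log b}$ be the logarithmic mean. For $0\le\rho\in L^1(M)$ and $f\in C(M)$, define
\begin{equation}\label{eq:A}
\cA(\rho,f)=\frac12\iint\theta(\rho(x),\rho(y))\,(f(y)-f(x))^2\,J(x,y)\,dm(x)\,dm(y)\in[0,\infty].
\end{equation}
This is the non-local counterpart of $\int\rho|\nabla f|^2\,dm$. We write $\Ric(\Lambda)\ge\kappa$ if
\begin{equation}\label{eq:GE}
\cA(\rho,Q_tf)\le e^{-2\kappa t}\,\cA(Q_t\rho,f)\qquad\text{for all such $\rho$, $f$ and all $t\ge0$.}
\end{equation}
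For finite Markov chains, \eqref{eq:GE} is equivalent to $\kappa$-convexity of the entropy \cite{EF}. In our setting the convexity is proved in Corollary \ref{cor:convex} below. We denote by $\kappa_s(M)$ the supremum of all $\kappa$ such that $\Ric((-\Delta)^s)\ge\kappa$.

\begin{theorem}[\bf Curvature under subordination]\label{thm:main}
Assume that $\Ric\ge0$ and that $\partial M$ is convex. Then, for every $\nu$,
\[
\Ric(\Lambda)\ge\frac5{12}\,\nu\big([8D^2,\infty)\big)\ge0 .
\]
In particular, in every dimension and for every $s\in(0,1)$,
\[
\kappa_s(M)\ge\frac{1-s}{20\,D^{2s}} .
\]
\end{theorem}

Long jumps can also make up for some negative curvature.

\begin{theorem}[\bf Positivity under negative lower bounds]\label{thm:neg}
For every $n\ge1$ and $H>0$ there exist $\delta,c_0>0$ with the following property. If $\partial M$ is convex, $\Ric\ge-K$ with $K\ge0$, and
\[
KD^2\le H,\qquad sKD^2\le\delta(1-s),
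\]
then $\kappa_s(M)\ge c_0(1-s)D^{-2s}$.
\end{theorem}

The next result describes both ends of the range of $s$.

\begin{theorem}[\bf The limits $s\to1$ and $s\to0$]\label{thm:limits}
\leavevmode
\begin{enumerate}
\item[(a)] If $\limsup_{s\to1}\kappa_s(M)\ge\kappa\in\R$, then $\Ric\ge\kappa$ and $\partial M$ is convex.
\item[(b)] If $\partial M$ is convex, then $\lim_{s\to0}\kappa_s(M)=1/2$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:limits}(a) show that \emph{$\kappa_s(M)\ge0$ for all $s\in(0,1)$ if and only if $\Ric\ge0$ and $\partial M$ is convex}. For a smooth bounded Euclidean domain, this is a non-local characterization of convexity.

\medskip
\noindent\textsl{Application to gradient flows.} Let $\cP(M)$ be the set of Borel probability measures on $M$, with the weak topology, and let
\[
\cT=\{f\in C^\infty(M):\ \partial_\nn f=0\text{ on }\partial M\}.
\]
We put $\Ent(\mu)=\int\rho\log\rho\,dm$ if $\mu=\rho m$, and $\Ent(\mu)=\infty$ otherwise. For any $\mu\in\cP(M)$ we put $\cA(\mu,f)=\cA(\rho,f)$, where $\rho$ is the density of the absolutely continuous part of $\mu$. A function $0\le a\in L^2(0,1)$ is a \emph{speed} of a continuous curve $(\mu_\sigma)_{\sigma\in[0,1]}$ in $\cP(M)$ if
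\begin{equation}\label{eq:speed}
\Big|\int f\,d\mu_{\sigma'}-\int f\,d\mu_\sigma\Big|\le\int_\sigma^{\sigma'}a(u)\,\cA(\mu_u,f)^{1/2}\,du
\qquad\text{for all $f\in\cT$, $\sigma<\sigma'$.}
\end{equation}
The non-local transport distance $\cW(\mu_0,\mu_1)\in[0,\infty]$ is the infimum of $\|a\|_{L^2}$ over all curves from $\mu_0$ to $\mu_1$ and all their speeds. A \emph{geodesic} is a curve with $\cW(\mu_\sigma,\mu_{\sigma'})=|\sigma-\sigma'|\,\cW(\mu_0,\mu_1)<\infty$.

\begin{proposition}[\bf Evolution variational inequality]\label{prop:EVI}
Under the assumptions of Theorem \ref{thm:main} or Theorem \ref{thm:neg}, let $\kappa\ge0$ be the curvature bound given there. If $\cW(\mu,\zeta)<\infty$ and $\Ent(\zeta)<\infty$, then for all $t>0$
\begin{equation}\label{eq:EVI}
\frac12\frac{d^+}{dt}\cW^2(Q_t\mu,\zeta)+\frac\kappa2\,\cW^2(Q_t\mu,\zeta)\le\Ent(\zeta)-\Ent(Q_t\mu),
\end{equation}
where $d^+/dt$ is the upper right derivative.
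\end{proposition}

Thus $Q_t$ is the gradient flow of the entropy in the strongest metric sense. We obtain the following consequences.

\begin{corollary}[\bf Geodesic convexity]\label{cor:convex}
Under the assumptions of Proposition \ref{prop:EVI}, any two measures at finite distance are joined by a geodesic, and along every geodesic
\[
\Ent(\mu_\sigma)\le(1-\sigma)\Ent(\mu_0)+\sigma\Ent(\mu_1)-\frac\kappa2\,\sigma(1-\sigma)\,\cW^2(\mu_0,\mu_1).
\]
\end{corollary}

\begin{corollary}[\bf Contraction and transport inequality]\label{cor:contr}
Under the assumptions of Proposition \ref{prop:EVI}, for all $\mu,\zeta\in\cP(M)$ and $t\ge 0$,
\[
\cW(Q_t\mu,Q_t\zeta)\le e^{-\kappa t}\,\cW(\mu,\zeta).
\]
If $\kappa>0$, then also $\cW^2(\mu,m)\le\frac2\kappa\Ent(\mu)$.
\end{corollary}

We do not treat non-compact manifolds. We also do not know whether $\Ric\ge K>0$ implies a bound $\kappa_s\ge c(s)K^s$ that is free of both the dimension and the diameter.

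\subsection{The Spectral Fractional Laplacian and its transport distance}

Let $S_t$ be the subordinator with L\'evy measure $\nu$ and no drift. Then $Q_t=\mathbb E\,P_{S_t}$, so $-\Lambda$ generates reflected Brownian motion run with the clock $S_t$; see \cite{SSV}. This process jumps with intensity $J$, and its Dirichlet form is
\begin{equation}\label{eq:E}
\cE(f)=\cA(1,f)=\sum_j\phi(\lambda_j)\langle f,e_j\rangle^2 .
\end{equation}

The function $\theta$ is concave, homogeneous of degree one and non-decreasing in each variable. It is smooth on $(0,\infty)^2$, and satisfies $\theta(a,0)=0$ and $\theta(a,b)\le(a+b)/2$. Its role is to restore the chain rule. If $\cA(\rho;\cdot,\cdot)$ and $\cE(\cdot,\cdot)$ denote the associated bilinear forms, then for positive $\rho\in\cT$
\begin{equation}\label{eq:chain}
\cE(\rho,f)=\cA(\rho;\log\rho,f).
\end{equation}

The distance in \cite{Erbar} is defined in the manner of Benamou and Brenier \cite{BB}. One considers solutions of the continuity equation
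\[
\frac{d}{d\sigma}\int f\,d\mu_\sigma=\frac12\iint(f(y)-f(x))\,w_\sigma(x,y)\,\theta(\rho_\sigma(x),\rho_\sigma(y))\,J\,dm\,dm
\]
and minimizes $\frac12\int_0^1\iint w_\sigma^2\,\theta\,J\,dm\,dm\,d\sigma$. By the Riesz representation theorem, \eqref{eq:speed} is the dual form of this problem. We work only with \eqref{eq:speed}, as is done for diffusions in \cite{AES}. Metric properties of non-local transport distances are studied in \cite{SW}.

\subsection{Known results on the curvature of jump processes}

The result closest to ours is the following.

\begin{theorem}[Erbar \cite{Erbar}]
Let $\Lambda=(-\Delta)^s$ on $\R^n$, with the Lebesgue measure as reference measure. Then the fractional heat flow satisfies \eqref{eq:EVI} with $\kappa=0$, and the entropy is convex along geodesics.
\end{theorem}

Erbar also covers other translation invariant kernels. On finite spaces, Erbar and Maas \cite{EM} proved non-negative curvature for chains generated by commuting moves, and the bound $\frac12+\frac1{2N}$ for the complete graph on $N$ vertices. The value $1/2$ in Theorem \ref{thm:limits}(b) is the limit of that bound. Further examples include birth and death chains \cite{Mielke,FM}, zero range processes \cite{FM}, and weakly interacting spin systems \cite{EHMT}. All of them use a one-dimensional structure, an algebraic relation between the moves, or a small perturbation of such a relation.

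Conditions of Bakry--\'Emery type for the fractional Laplacian form a separate theory. On $\R^n$, no curvature-dimension inequality holds with finite dimension \cite{SWZ}. See also \cite{WZ} for a non-linear variant and \cite{Fontes} for the one-dimensional case. The classical condition $\Gamma_2\ge0$ corresponds to the arithmetic mean in \eqref{eq:A}, which makes $\cA$ linear in $\rho$. It does not address the convexity of the entropy for $\cW$.

\subsection{Why the translation argument fails on a manifold}

On $\R^n$, the map $(x,y)\mapsto(x+z,y+z)$ preserves the jump measure $J\,dx\,dy$. Averaging over $z$ and using the concavity of $\theta$ gives \eqref{eq:GE} with $\kappa=0$. A general manifold has no isometries to play this role. One can couple two Brownian motions by parallel transport, as in Kendall's work \cite{Kendall}, but this coupling does not preserve the jump measure. Moreover, $J$ is not a function of the distance.

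What the argument needs is a random motion of pairs that moves each point by Brownian motion and is reversible for $p_r(x,y)\,dm\,dm$. We obtain one by correlating the two noises through
\[
C(x,y)=\frac{\vec p_r(x,y)}{p_r(x,y)},
\]
where $\vec p_r$ is the heat kernel on one-forms. Reversibility comes from the fact that the gradient commutes with the heat flow. The curvature enters only through $\|C\|\le1$, which makes $C$ an admissible correlation. On a flat torus $C$ is the identity, and we recover the translation argument.

\subsection{A brief history}

Bakry and \'Emery \cite{BE} expressed Ricci lower bounds through the heat semigroup. The link with optimal transport was developed in \cite{OV,CMS,vRS}, and became the definition of curvature on metric measure spaces in \cite{LV,Sturm}. Versions for manifolds with boundary can be found in Wang's book \cite{WangBook}.

Several of our techniques have precedents. Reversible measures on pairs of moves were introduced for discrete systems by Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. Carlen and Maas \cite{CM} derived entropic curvature bounds from commutation with the gradient. Guillen and Silvestre \cite{GS} proved monotonicity of a non-linear functional by lifting a non-local evolution to a diffusion in doubled variables. Finally, our passage from \eqref{eq:GE} to convexity follows the Eulerian method of Otto and Westdickenberg \cite{OW} and Daneri and Savar\'e \cite{DS}, which Erbar also used.

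\section{Proof of the curvature bounds}\label{sec:proof}

We use two groups of classical facts. Vector fields are identified with one-forms.

\begin{theorem}[\textbf{Heat kernel on one-forms} \cite{HSU,DL,Hsu}]\label{thm:forms}
Let $\vec P_r$ be the heat semigroup of the Hodge Laplacian on one-forms, with absolute boundary conditions. It has a smooth kernel $\vec p_r(x,y):T_yM\to T_xM$ with respect to $m$, which satisfies $\vec p_r(y,x)=\vec p_r(x,y)^*$. For every $h\in C^\infty(M)$,
\begin{equation}\label{eq:commute}
\int h(y)\,\nabla_xp_r(x,y)\,dm(y)=\int\vec p_r(x,y)\nabla h(y)\,dm(y).
\end{equation}
If $\partial M$ is convex and $\Ric\ge-K$, $K\ge0$, then $\|\vec p_r(x,y)\|\le e^{Kr}p_r(x,y)$ in operator norm.
\end{theorem}

Identity \eqref{eq:commute} is $\nabla P_r=\vec P_r\nabla$. For the last assertion, let $X_r=\vec P_rX$ and $u=(|X_r|^2+\varepsilon)^{1/2}$. The Weitzenb\"ock formula gives $(\partial_r-\Delta)u\le Ku$, and the boundary conditions give $\partial_\nn u=-\II(X_r,X_r)/u\le0$. Hence $|X_r|\le e^{Kr}P_r|X|$, and one lets $X$ concentrate at a point.

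\begin{theorem}[\textbf{Harnack inequalities}]\label{thm:harnack}
Let $\partial M$ be convex and $\Ric\ge-K$, $K\ge0$.
\begin{enumerate}
\item[(a)] {\rm(Li and Yau \cite{LY})} For all $r>0$,
\[
\frac{|\nabla_xp_r|^2}{p_r}\le2\,\partial_rp_r+\Big(\frac{2n}r+3nK\Big)p_r .
\]
\item[(b)] {\rm(Wang \cite{Wang97,WangBook})} If $K=0$, then $(P_th(x))^2\le e^{D^2/(2t)}\,P_t(h^2)(y)$ for all $x,y\in M$, $t>0$ and $0\le h\in C(M)$.
\end{enumerate}
\end{theorem}

\begin{remark}[\textit{On the finiteness of $\cA$}]
Let $\cA_r$ be given by \eqref{eq:A} with $p_r$ in place of $J$, so that $\cA=\int\cA_r\,\nu(dr)$. Since $\theta(a,b)\le(a+b)/2$, the form $\cA_r(\rho,f)$ is finite and continuous in $(\rho,f)\in L^1\times C(M)$. For $f\in\cT$, the function $F=(f-f(x))^2$ belongs to $\cT$ and vanishes at $x$, so $P_rF(x)=\int_0^rP_\tau\Delta F(x)\,d\tau$. Therefore
\begin{equation}\label{eq:finite}
\cA_r(\mu,f)\le C\min\{r,1\}\|f\|_{C^2}^2,\qquad \cA(\mu,f)\le C\|f\|_{C^2}^2
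\end{equation}
for all $\mu\in\cP(M)$ and $f\in\cT$. No curvature assumption is needed here.
\end{remark}

\begin{proof}[\bf Proof of Theorems \ref{thm:main} and \ref{thm:neg}]
Let $\partial M$ be convex and $\Ric\ge-K$. If $K=0$ the measure $\nu$ is arbitrary, and if $K>0$ we take $\nu=\nu_s$. The main point is to prove that
\begin{equation}\label{eq:heat}
\cA(\rho,P_tf)\le e^{bt}\cA(P_t\rho,f),\qquad b=56(n+1)K,
\end{equation}
for all $t\ge0$, $0\le\rho\in L^1$ and $f\in C(M)$. This takes Steps 1--3. We then improve the constant for large $t$, and average over the subordinator. By homogeneity we may assume $\int\rho\,dm=1$. Double integrals are taken with respect to $m\otimes m$.

\step{1}{A reversible diffusion on pairs of points.}
Fix $r>0$ and write $p=p_r$, $C=\vec p_r/p_r$. For $\chi\in[0,1]$ and smooth $F,G$ on $M\times M$, define
\begin{align*}
\cL_\chi F&=\Delta_xF+\Delta_yF+2\chi\,C:\nabla_x\nabla_yF,\\
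\cG_\chi(F,G)&=\nabla_xF\cdot\nabla_xG+\nabla_yF\cdot\nabla_yG+\chi\big(\nabla_xF\cdot C\nabla_yG+\nabla_xG\cdot C\nabla_yF\big).
\end{align*}
Here $C:\nabla_x\nabla_yF=\sum_{i,j}(u_i\cdot Cv_j)\,\partial_{u_i}\partial_{v_j}F$, for orthonormal bases $(u_i)$ of $T_xM$ and $(v_j)$ of $T_yM$. We write $\cG_\chi(F)=\cG_\chi(F,F)$. For smooth $\Psi$ we have the chain rule
\begin{equation}\label{eq:Lchain}
\cL_\chi\Psi(F_1,F_2)=\sum_i\partial_i\Psi\;\cL_\chi F_i+\sum_{i,j}\partial_{ij}\Psi\;\cG_\chi(F_i,F_j).
\end{equation}
On functions of $x$ alone, or of $y$ alone, $\cL_\chi$ acts as the Laplacian. By Theorem \ref{thm:forms},
\begin{equation}\label{eq:elliptic}
\cG_\chi(F)\ge(1-\chi e^{Kr})\,\cG_0(F).
\end{equation}

We claim that, if $F$ satisfies the Neumann condition in each variable, then
\begin{equation}\label{eq:reversible}
\iint G\,\cL_1F\;p=-\iint\cG_1(F,G)\,p .
\end{equation}
Indeed, Green's formula in $x$ gives
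\[
\iint G\,\Delta_xF\;p=-\iint p\,\nabla_xF\cdot\nabla_xG-\iint G\,\nabla_xF\cdot\nabla_xp .
\]
For fixed $x$, apply \eqref{eq:commute} to $h(y)=G(x,y)\,\partial_{u_i}F(x,y)$, take the component along $u_i$, and sum over $i$. This yields
\[
\iint G\,\nabla_xF\cdot\nabla_xp=\iint\big(\nabla_xF\cdot C\nabla_yG+G\;C:\nabla_x\nabla_yF\big)\,p .
\]
Hence
\[
\iint G\,\big(\Delta_xF+C:\nabla_x\nabla_yF\big)\,p=-\iint\big(\nabla_xF\cdot\nabla_xG+\nabla_xF\cdot C\nabla_yG\big)\,p .
\]
We exchange the roles of $x$ and $y$, using $C(y,x)=C(x,y)^*$, and add the two identities. This gives \eqref{eq:reversible}.

\step{2}{Monotonicity along the heat flow.}
Fix $t>0$. For $\tau\in[0,t]$ set
\[
\rho_1(x,y)=P_\tau\rho(x),\qquad\rho_2(x,y)=P_\tau\rho(y),\qquad\Theta=\theta(\rho_1,\rho_2),
\]
\[
g(x,y)=P_{t-\tau}f(y)-P_{t-\tau}f(x),\qquad
\Phi_r(\tau)=\iint\Theta\,g^2\,p_r=2\cA_r(P_\tau\rho,P_{t-\tau}f).
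\]
The function $\Phi_r$ is continuous on $[0,t]$ and bounded by $4\|f\|_\infty^2$. For $0<\tau<t$, the functions $\rho_i$ are positive, and $\rho_i$, $\Theta$, $g$ are smooth and satisfy the Neumann condition in each variable. For every $\chi$ we have $\partial_\tau\rho_i=\cL_\chi\rho_i$ and $\partial_\tau g=-\cL_\chi g$. By \eqref{eq:Lchain},
\[
\partial_\tau\Theta=\cL_\chi\Theta-\sum_{i,j}\partial_{ij}\theta\;\cG_\chi(\rho_i,\rho_j),\qquad
\partial_\tau(g^2)=-\cL_\chi(g^2)+2\,\cG_\chi(g).
\]
Write $\cL_\chi=\chi\cL_1+(1-\chi)\cL_0$. By \eqref{eq:reversible}, $\iint\big(g^2\cL_1\Theta-\Theta\,\cL_1(g^2)\big)p=0$. Thus
\begin{equation}\label{eq:derivative}
\begin{split}
\Phi_r'(\tau)={}&\iint\Big(2\Theta\,\cG_\chi(g)-g^2\sum_{i,j}\partial_{ij}\theta\;\cG_\chi(\rho_i,\rho_j)\Big)p\\
&+(1-\chi)\iint\big(g^2\cL_0\Theta-\Theta\,\cL_0(g^2)\big)p .
\end{split}
\end{equation}

From now on we take $\chi=e^{-2Kr}$. By \eqref{eq:elliptic}, the matrix $[\cG_\chi(\rho_i,\rho_j)]$ is positive semidefinite. So is $[-\partial_{ij}\theta]$, because $\theta$ is concave. The sum of the entries of their Schur product is the trace of their matrix product, which is non-negative:
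\begin{equation}\label{eq:schur}
-\sum_{i,j}\partial_{ij}\theta\;\cG_\chi(\rho_i,\rho_j)\ge0 .
\end{equation}
If $K=0$, then $\chi=1$ and \eqref{eq:derivative} gives $\Phi_r'\ge0$. Integrating $\Phi_r(0)\le\Phi_r(t)$ against $\nu(dr)$ proves \eqref{eq:heat} in this case.

\step{3}{The case $K>0$.}
Green's formula and $\cL_0p=2\partial_rp$ give
\[
\iint\big(g^2\cL_0\Theta-\Theta\,\cL_0(g^2)\big)p=\iint\Theta\,\big(2g^2\partial_rp+4g\,\cG_0(p,g)\big).
\]
By \eqref{eq:elliptic}, $2\cG_\chi(g)\ge2(1-e^{-Kr})\cG_0(g)\ge(1-\chi)\cG_0(g)$. We insert these two facts and \eqref{eq:schur} in \eqref{eq:derivative}, and complete the square:
\begin{align*}
\Phi_r'(\tau)&\ge(1-\chi)\iint\Theta\,\big(p\,\cG_0(g)+4g\,\cG_0(p,g)+2g^2\partial_rp\big)\\
&\ge(1-\chi)\iint\Theta\,g^2\Big(2\partial_rp-4\,\frac{\cG_0(p)}p\Big).
\end{align*}
Theorem \ref{thm:harnack}(a), applied in both variables, gives $\cG_0(p)/p\le4\partial_rp+(4n/r+6nK)p$. Since $1-\chi\le\min\{2Kr,1\}$, we obtain
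\begin{equation}\label{eq:negative}
\Phi_r'(\tau)\ge-14(1-e^{-2Kr})\,\partial_r\Phi_r(\tau)-56nK\,\Phi_r(\tau).
\end{equation}

Let $\omega(r)=(1-e^{-2Kr})r^{-1-s}$, so that $-\omega'(r)\le4Kr^{-1-s}$. For $0<r_0<r_1<\infty$ put $Y(\tau)=\int_{r_0}^{r_1}\Phi_r(\tau)\,r^{-1-s}dr$. Integration by parts in $r$ gives
\[
\int_{r_0}^{r_1}\omega(r)\,\partial_r\Phi_r\,dr\le4\|f\|_\infty^2\,\omega(r_1)+4KY .
\]
Therefore \eqref{eq:negative} implies $Y'\ge-bY-56\|f\|_\infty^2\,\omega(r_1)$, and so
\[
Y(0)\le e^{bt}\big(Y(t)+56\,t\,\|f\|_\infty^2\,\omega(r_1)\big).
\]
Letting $r_0\to0$ and $r_1\to\infty$, we obtain \eqref{eq:heat} by monotone convergence.

\step{4}{A strict gain for large times.}
Let $c(t)$ be the least constant such that $\cA(\rho,P_tf)\le c(t)\cA(P_t\rho,f)$ for all $\rho$ and $f$. Then $c(t)\le e^{bt}$, and the semigroup property gives $c(t+t')\le c(t)c(t')$. By \eqref{eq:heat}, the monotonicity and homogeneity of $\theta$, and \eqref{eq:E},
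\[
\cA(\rho,P_{\tau+\tau'}f)\le e^{b\tau}\cA(P_\tau\rho,P_{\tau'}f)\le e^{b\tau}(\max p_\tau)\,e^{-2\lambda_1\tau'}\,\cE(f).
\]
On the other hand, $\cA(P_{\tau+\tau'}\rho,f)\ge(\min p_{\tau+\tau'})\,\cE(f)$. Hence, for all $\tau,\tau'>0$,
\begin{equation}\label{eq:large}
c(\tau+\tau')\le e^{b\tau-2\lambda_1\tau'}\,\frac{\max p_\tau}{\min p_{\tau+\tau'}} .
\end{equation}
The right-hand side does not depend on $\nu$.

\step{5}{Subordination.}
Suppose that $T>0$ and $c_*\in(0,1)$ satisfy $c(t)\le c_*$ for all $t\ge T$. We claim that $\Ric(\Lambda)\ge\kappa$, where
\begin{equation}\label{eq:kappa}
2\kappa=(1-c_*)\,\nu([T,\infty))-\int_{(0,T)}(e^{br}-1)\,\nu(dr).
\end{equation}
Let $N_t$ be the number of jumps of size at least $T$ made by the subordinator up to time $t$, and let $S_t'$ be the sum of the other jumps. These variables are independent, and $N_t$ is Poisson with mean $t\,\nu([T,\infty))$. Submultiplicativity gives $c(S_t)\le Z:=e^{bS_t'}c_*^{N_t}$. The exponential formula for Poisson point processes gives $\mathbb EZ=e^{-2\kappa t}$.

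By the inequalities of Minkowski and Cauchy--Schwarz,
\[
\cA(\rho,Q_tf)^{1/2}\le\mathbb E\big[\cA(\rho,P_{S_t}f)^{1/2}\big]
\le(\mathbb EZ)^{1/2}\,\big(\mathbb E\,\cA(P_{S_t}\rho,f)\big)^{1/2}.
\]
Since $\theta$ is concave, $\mathbb E\,\cA(P_{S_t}\rho,f)\le\cA(Q_t\rho,f)$. This proves the claim.

\step{6}{The constant in Theorem \ref{thm:main}.}
Let $K=0$. Apply Theorem \ref{thm:harnack}(b) to $h=p_t(x,\cdot)$ and integrate in $y$. This gives $p_{2t}(x,x)\le e^{D^2/(2t)}$. For $\tau=4D^2$ we get $p_\tau(x,x)\le e^{1/4}<4/3$.

The kernel $p_\tau-1=\sum_{j\ge1}e^{-\lambda_j\tau}e_j\otimes e_j$ is positive semidefinite, so $|p_\tau-1|\le1/3$ everywhere. Its trace gives $e^{-\lambda_1\tau}\le1/3$, and its square gives $|p_{2\tau}-1|\le1/9$. By \eqref{eq:large},
\[
c(8D^2)\le\frac19\cdot\frac43\cdot\frac98=\frac16 .
\]
As $c\le1$ is submultiplicative, $c(t)\le1/6$ for all $t\ge8D^2$. Now \eqref{eq:kappa} yields the first assertion of Theorem \ref{thm:main}. The second follows from $\frac5{96}>\frac1{20}$ and
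\begin{equation}\label{eq:tail}
\nu_s([T,\infty))=\frac{T^{-s}}{\Gamma(1-s)}\ge(1-s)\,T^{-s}.
\end{equation}

\step{7}{The constants in Theorem \ref{thm:neg}.}
Let $KD^2\le H$, and let $\gamma$ be a path of speed at most $1/D$ which joins $x$ to $z$ during the time interval $[D^2,2D^2]$. By Theorem \ref{thm:harnack}(a),
\[
\frac d{dt}\log p_t(\gamma(t),y)\ge-\frac1{2D^2}-\frac nt-\frac{3nK}2 .
\]
Thus $p_{D^2}(x,y)\le C_0\,p_{2D^2}(z,y)$ for all $x,y,z$, with $C_0=2^ne^{(1+3nH)/2}$. Integrating in $z$, and then in $x$ instead, we find that $p_{D^2}\le C_0$ and that $p_t\ge1/C_0$ for $t\ge2D^2$. The non-negative symmetric kernel $p_{2D^2}-1/C_0$ defines an operator of norm $1-1/C_0$, so $2\lambda_1D^2\ge1/C_0$. By \eqref{eq:large} with $\tau=D^2$,
\begin{equation}\label{eq:decay}
c(t)\le C_0^2\,\exp\Big(56(n+1)H-\frac{t-D^2}{C_0D^2}\Big)\qquad\text{for }t\ge2D^2 .
\end{equation}

Choose $L=L(n,H)\ge2$ such that $c(t)\le1/2$ for $t\ge T:=LD^2$. There is $C_1=C_1(n,H)$ such that $e^{bT}-1\le C_1KD^2$. By the convexity of the exponential,
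\begin{equation}\label{eq:small}
\int_0^T(e^{br}-1)\,\nu_s(dr)\le(e^{bT}-1)\int_0^T\frac rT\,\nu_s(dr)=\frac{s\,(e^{bT}-1)}{1-s}\,\nu_s([T,\infty)).
\end{equation}
Take $\delta=1/(4C_1)$. Then \eqref{eq:kappa} and \eqref{eq:tail} give
\[
\kappa_s(M)\ge\frac18\,\nu_s([T,\infty))\ge\frac{1-s}{8L\,D^{2s}},
\]
which is Theorem \ref{thm:neg} with $c_0=1/(8L)$.
\end{proof}

\section{Proofs of the gradient flow results}

We begin with the metric facts that we need. They are the analogues of those in \cite{Erbar}, and do not depend on the curvature.

\begin{lemma}\label{lem:metric}
The function $\cW$ is a distance with values in $[0,\infty]$, and it is jointly lower semicontinuous on $\cP(M)^2$. If $\cW(\mu_0,\mu_1)<\infty$, then $\mu_0$ and $\mu_1$ are joined by a geodesic which has the constant $\cW(\mu_0,\mu_1)$ as a speed.
\end{lemma}

\begin{proof}
We first check that $\mu\mapsto\cA(\mu,f)$ is upper semicontinuous for $f\in\cT$. In particular, the integrand in \eqref{eq:speed} is measurable. Put $k=\frac12(f(y)-f(x))^2p_r(x,y)$, $\alpha=k\,\mu\otimes m$ and $\beta=k\,m\otimes\mu$. Since $\theta$ vanishes on the axes,
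\[
\cA_r(\mu,f)=\int\theta\Big(\frac{d\alpha}{d(\alpha+\beta)},\frac{d\beta}{d(\alpha+\beta)}\Big)\,d(\alpha+\beta).
\]
The measures $\alpha$ and $\beta$ depend continuously on $\mu$. The function $(a+b)/2-\theta(a,b)$ is non-negative, convex and homogeneous of degree one. By Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, the integral of such a function of a vector measure is weakly lower semicontinuous. Hence $\cA_r(\cdot,f)$ is upper semicontinuous. So is $\cA(\cdot,f)$, by \eqref{eq:finite} and Fatou's lemma.

By \eqref{eq:finite} and \eqref{eq:speed}, every curve with speed $a$ satisfies
\begin{equation}\label{eq:holder}
\Big|\int f\,d\mu_{\sigma'}-\int f\,d\mu_\sigma\Big|\le C\|f\|_{C^2}\|a\|_{L^2}|\sigma'-\sigma|^{1/2}\qquad\text{for }f\in\cT.
\end{equation}
Since $\cT$ is dense in $C(M)$, the function $\cW$ separates points. It is symmetric by time reversal. If two curves with speeds $a$ and $a'$ are run one after the other, in times $\ell$ and $1-\ell$, the resulting speed has squared norm $\|a\|^2/\ell+\|a'\|^2/(1-\ell)$. Optimizing in $\ell$ gives the triangle inequality.

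Next, let $\mu^k$ be curves whose speeds $a_k$ are bounded in $L^2$. By \eqref{eq:holder} and the Arzel\`a--Ascoli theorem, along a subsequence $\mu^k_\sigma\to\mu_\sigma$ for every $\sigma$, the limit curve is continuous, and $a_k\rightharpoonup a$. The functions $B_k(u)=\cA(\mu_u^k,f)^{1/2}$ are uniformly bounded. With $B(u)=\cA(\mu_u,f)^{1/2}$, upper semicontinuity gives $(B_k-B)_+\to0$ in $L^2$. Therefore $\limsup\int_\sigma^{\sigma'}a_kB_k\le\int_\sigma^{\sigma'}aB$, and $a$ is a speed of the limit curve. This proves that $\cW$ is lower semicontinuous and that the infimum defining it is attained.

Finally, take a minimizing curve with speed $a$, and split $[0,1]$ into finitely many intervals $I_i$. Let $W_i$ be the distance between the endpoints of the $i$-th piece. By rescaling, $W_i^2\le|I_i|\int_{I_i}a^2$. Hence
\[
\cW(\mu_0,\mu_1)\le\sum_iW_i\le\sum_i\Big(|I_i|\int_{I_i}a^2\Big)^{1/2}\le\|a\|_{L^2}=\cW(\mu_0,\mu_1).
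\]
All these inequalities are equalities. As the partition is arbitrary, $a=\cW(\mu_0,\mu_1)$ almost everywhere and the curve is a geodesic.
\end{proof}

For $\varepsilon>0$ and $\mu\in\cP(M)$, we identify $P_\varepsilon\mu$ with its density, which is a positive function in $\cT$. It dominates $P_\varepsilon\rho$, where $\rho m$ is the absolutely continuous part of $\mu$. So \eqref{eq:heat} and \eqref{eq:GE} give
\begin{equation}\label{eq:regular}
\cA(\mu,P_\varepsilon Q_tf)\le e^{b\varepsilon-2\kappa t}\,\cA(Q_tP_\varepsilon\mu,f)\qquad\text{for }f\in\cT .
\end{equation}
We also recall that $\Ent$ is non-negative and lower semicontinuous, and that $\Ent(P_\varepsilon\mu)\le\Ent(\mu)$.

\begin{proof}[Proof of Proposition \ref{prop:EVI}]
Put $W=\cW(\zeta,\mu)$ and $\gamma(t)=\int_0^1e^{-2\kappa\sigma t}\,d\sigma$. We shall prove that, for all $t>0$,
\begin{equation}\label{eq:action}
\cW^2(\zeta,Q_t\mu)+2t\Ent(Q_t\mu)\le\gamma(t)\,W^2+2t\Ent(\zeta).
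\end{equation}

Let $(\mu_\sigma)$ be a curve from $\zeta$ to $\mu$ with constant speed $W$. The coefficients $z_j(\sigma)=\int e_j\,d\mu_\sigma$ are Lipschitz. For almost every $\sigma$,
\begin{equation}\label{eq:coeff}
\Big|\sum_j\dot z_j(\sigma)\,\langle f,e_j\rangle\Big|\le W\cA(\mu_\sigma,f)^{1/2}
\end{equation}
holds for all finite linear combinations $f$ of eigenfunctions. Indeed, it holds simultaneously for those with rational coefficients, and then for all of them by \eqref{eq:finite}. Consider
\[
\varrho_\sigma=Q_{\sigma t}P_\varepsilon\mu_\sigma=\sum_je^{-\varepsilon\lambda_j-\sigma t\phi(\lambda_j)}z_j(\sigma)\,e_j .
\]
The quantities $\phi(\lambda_j)$, $\|e_j\|_{C^k}$ and $\|\dot z_j\|_\infty$ grow at most polynomially in $\lambda_j$. By Weyl's law, $\sigma\mapsto\varrho_\sigma\in\cT$ is therefore Lipschitz with values in every $C^k(M)$. Moreover, $\varrho_\sigma\ge\min p_\varepsilon>0$. For almost every $\sigma$,
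\[
\partial_\sigma\varrho_\sigma=\eta_\sigma-t\Lambda\varrho_\sigma,\qquad
\eta_\sigma=\sum_je^{-\varepsilon\lambda_j-\sigma t\phi(\lambda_j)}\dot z_j(\sigma)\,e_j .
\]
The eigenfunction expansion of $P_\varepsilon Q_{\sigma t}f$ converges in $C^2$. Thus \eqref{eq:coeff} and \eqref{eq:regular} imply
\begin{equation}\label{eq:eta}
|\langle\eta_\sigma,f\rangle|\le We^{b\varepsilon/2-\kappa\sigma t}\,\cA(\varrho_\sigma,f)^{1/2}\qquad\text{for }f\in\cT .
\end{equation}

Let $h=\log\varrho_\sigma\in\cT$. By \eqref{eq:chain},
\[
\langle\partial_\sigma\varrho_\sigma,f\rangle=\langle\eta_\sigma,f\rangle-t\cA(\varrho_\sigma;h,f),\qquad
\frac d{d\sigma}\Ent(\varrho_\sigma)=\langle\eta_\sigma,h\rangle-t\cA(\varrho_\sigma,h).
\]
Combining these identities and using \eqref{eq:eta}, we find for every $f\in\cT$
\begin{align*}
2\langle\partial_\sigma\varrho_\sigma,f\rangle-\cA(\varrho_\sigma,f)+2t\frac d{d\sigma}\Ent(\varrho_\sigma)
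&=2\langle\eta_\sigma,f+th\rangle-\cA(\varrho_\sigma,f+th)-t^2\cA(\varrho_\sigma,h)\\
&\le W^2e^{b\varepsilon-2\kappa\sigma t}.
\end{align*}
The choice $f=0$ shows that
\[
v(\sigma)^2:=W^2e^{b\varepsilon-2\kappa\sigma t}-2t\frac d{d\sigma}\Ent(\varrho_\sigma)
\]
is non-negative. Optimizing over multiples of $f$ gives $|\langle\partial_\sigma\varrho_\sigma,f\rangle|\le v(\sigma)\cA(\varrho_\sigma,f)^{1/2}$. So $v$ is a speed of $(\varrho_\sigma)$, and
\[
\cW^2(P_\varepsilon\zeta,Q_tP_\varepsilon\mu)+2t\Ent(Q_tP_\varepsilon\mu)\le e^{b\varepsilon}\gamma(t)W^2+2t\Ent(P_\varepsilon\zeta).
\]
We let $\varepsilon\to0$ and use lower semicontinuity to obtain \eqref{eq:action}.

In particular, $\cW(\zeta,Q_t\mu)$ and $\Ent(Q_t\mu)$ are finite. Now apply \eqref{eq:action} to $Q_t\mu$ with a time step $\tau$, subtract $\cW^2(\zeta,Q_t\mu)$, and divide by $2\tau$. Since $\gamma(\tau)=1-\kappa\tau+O(\tau^2)$ and $\liminf_{\tau\to0}\Ent(Q_{t+\tau}\mu)\ge\Ent(Q_t\mu)$, we arrive at \eqref{eq:EVI}.
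\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Geodesics exist by Lemma \ref{lem:metric}. For the convexity we argue as in \cite{DS}. We may assume that $\mu_0$ and $\mu_1$ have finite entropy. Let $W=\cW(\mu_0,\mu_1)$. Apply \eqref{eq:action} with $\mu=\mu_\sigma$, first with $\zeta=\mu_0$ and then with $\zeta=\mu_1$, and add the results with weights $1-\sigma$ and $\sigma$. By the triangle inequality,
\[
(1-\sigma)\cW^2(\mu_0,Q_t\mu_\sigma)+\sigma\cW^2(\mu_1,Q_t\mu_\sigma)\ge\sigma(1-\sigma)W^2 .
\]
Therefore
\[
\Ent(Q_t\mu_\sigma)\le(1-\sigma)\Ent(\mu_0)+\sigma\Ent(\mu_1)-\frac{1-\gamma(t)}{2t}\,\sigma(1-\sigma)W^2,
\]
and we let $t\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contr}]
If $a$ is a speed of $(\mu_\sigma)$, then $e^{b\varepsilon/2-\kappa t}a$ is a speed of $(Q_tP_\varepsilon\mu_\sigma)$. This follows from \eqref{eq:regular}, because $P_\varepsilon Q_tf\in\cT$. Letting $\varepsilon\to0$ gives the contraction.

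For the second assertion, let $\varrho=P_\varepsilon\mu$. The densities $\varrho_\sigma=1+\sigma(\varrho-1)$ are bounded below by a positive constant. Since $\phi(\lambda_1)>0$, formula \eqref{eq:E} gives
\[
|\langle\varrho-1,f\rangle|\le C\,\cE(f)^{1/2}\le C'\cA(\varrho_\sigma,f)^{1/2}.
\]
Hence $\cW(m,P_\varepsilon\mu)<\infty$. Along a geodesic from $m$ to $P_\varepsilon\mu$, Corollary \ref{cor:convex} yields
\[
0\le\sigma\Ent(\mu)-\frac\kappa2\,\sigma(1-\sigma)\,\cW^2(m,P_\varepsilon\mu).
\]
We divide by $\sigma$, and let first $\sigma\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{Proof of the limits in $s$}

Here $\cA^s$ and $Q_t^s$ denote the objects associated with $\nu_s$, and $\mathcal S$ is the linear span of the eigenfunctions. The space $\mathcal S$ is dense in $C(M)$. By elliptic regularity, it is also dense in $\cT$ for the $H^2$ norm.

\begin{proof}[Proof of Theorem \ref{thm:limits}(a)]
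Let $\rho,f\in\mathcal S$ with $\rho>0$. The function $F_x(y)=\theta(\rho(x),\rho(y))(f(y)-f(x))^2$ belongs to $\cT$. It satisfies $F_x(x)=0$ and $\Delta F_x(x)=2\rho(x)|\nabla f(x)|^2$. Hence
\[
\cA_r(\rho,f)=\frac12\int_M\int_0^rP_\tau\Delta F_x(x)\,d\tau\,dm(x)=r\int\rho|\nabla f|^2\,dm+o(r)\qquad\text{as }r\to0 .
\]
The error is uniform when $\rho$ and $f$ range in a compact subset of a finite-dimensional subspace of $\mathcal S$ and $\rho$ is bounded away from zero. For each $r_0>0$ we have $\int_0^{r_0}r\,\nu_s(dr)\to1$ and $\nu_s([r_0,\infty))\to0$ as $s\to1$. So $\cA^s(\rho,f)\to\int\rho|\nabla f|^2\,dm$, with the same uniformity.

Let $\kappa'<\kappa$. Then \eqref{eq:GE} holds with $\kappa'$ along a sequence $s\to1$. Since $Q_t^s\to P_t$ on each eigenspace, we get
\[
\int\rho\,|\nabla P_tf|^2\,dm\le e^{-2\kappa't}\int P_t\rho\,|\nabla f|^2\,dm .
\]
The rest is classical; compare \cite{WangBook}. Differentiate at $t=0$, and use the formulas of Green and Bochner together with $\partial_\nn|\nabla f|^2=-2\,\II(\nabla f,\nabla f)$. The result is
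\[
\int_M\rho\,\big(|\nabla^2f|^2+\Ric(\nabla f,\nabla f)-\kappa'|\nabla f|^2\big)\,dm+\int_{\partial M}\rho\,\II(\nabla f,\nabla f)\,dS\ge0,
\]
where $dS$ is the boundary measure divided by the volume of $M$. By density, this holds for all continuous $\rho\ge0$ and all $f\in\cT$.

Let $\rho$ concentrate at an interior point where $\nabla^2f=0$ and $\nabla f$ is a prescribed vector. This gives $\Ric\ge\kappa'$, and hence $\Ric\ge\kappa$. Next, cut $\rho$ off outside a thin collar of the boundary, so that only the boundary term survives in the limit. Every smooth function on $\partial M$ is the trace of a function in $\cT$, so $\II\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}(b)]
Choose $K>0$ with $\Ric\ge-K$, and let $c_*\in(0,1)$. By \eqref{eq:decay} with $H=KD^2$, there is $T$, independent of $s$, such that $c(t)\le c_*$ for $t\ge T$. As $s\to0$, we have $\nu_s([T,\infty))\to1$, while the right-hand side of \eqref{eq:small} tends to zero. By \eqref{eq:kappa}, $\liminf_{s\to0}\kappa_s\ge(1-c_*)/2$. As $c_*$ is arbitrary, $\liminf_{s\to0}\kappa_s\ge1/2$.

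For the upper bound, suppose that \eqref{eq:GE} holds with some $\kappa>0$. Let $\rho\in\mathcal S$ be a positive probability density, and put $\rho_t=Q_t^s\rho$ and $I(t)=\cA^s(\rho_t,\log\rho_t)$. By \eqref{eq:chain}, the Cauchy--Schwarz inequality and \eqref{eq:GE},
\[
I(t)=\langle(-\Delta)^s\rho,Q_t^s\log\rho_t\rangle=\cA^s(\rho;\log\rho,Q_t^s\log\rho_t)\le e^{-\kappa t}I(0)^{1/2}I(t)^{1/2}.
\]
So $I(t)\le e^{-2\kappa t}I(0)$. Since $\Ent(\rho)=\int_0^\infty I(t)\,dt$, it follows that
\[
2\kappa\Ent(\rho)\le\langle(-\Delta)^s\rho,\log\rho\rangle .
\]
As $s\to0$, the right-hand side tends to $\int(\rho-1)\log\rho\,dm$. If $\rho\ge1/2$, this limit is at most $\Ent(\rho)+\log2$. There are such densities in $\mathcal S$ with arbitrarily large entropy. Therefore $\limsup_{s\to0}\kappa_s\le1/2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AES} L. Ambrosio, M. Erbar and G. Savar\'e, Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces, \emph{Nonlinear Anal.} 137 (2016).

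\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives, \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985.

\bibitem{BB} J.-D. Benamou and Y. Brenier, A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem, \emph{Numer. Math.} 84 (2000).

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, \emph{J. Funct. Anal.} 232 (2006).

\bibitem{CM} E. A. Carlen and J. Maas, Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance, \emph{J. Funct. Anal.} 273 (2017).

\bibitem{CHLZ} S.-N. Chow, W. Huang, Y. Li and H. Zhou, Fokker--Planck equations for a free energy functional or Markov process on a graph, \emph{Arch. Ration. Mech. Anal.} 203 (2012).

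\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb, \emph{Invent. Math.} 146 (2001).

\bibitem{DS} S. Daneri and G. Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 40 (2008).

\bibitem{DL} H. Donnelly and P. Li, Lower bounds for the eigenvalues of Riemannian manifolds, \emph{Michigan Math. J.} 29 (1982).

\bibitem{Erbar} M. Erbar, Gradient flows of the entropy for jump processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).

\bibitem{EF} M. Erbar and M. Fathi, Poincar\'e, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature, \emph{J. Funct. Anal.} 274 (2018).

\bibitem{EHMT} M. Erbar, C. Henderson, G. Menz and P. Tetali, Ricci curvature bounds for weakly interacting Markov chains, \emph{Electron. J. Probab.} 22 (2017).

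\bibitem{EM} M. Erbar and J. Maas, Ricci curvature of finite Markov chains via convexity of the entropy, \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{FM} M. Fathi and J. Maas, Entropic Ricci curvature bounds for discrete interacting systems, \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{Fontes} R. Fontes, Bakry--Emery curvature of the fractional Laplacian via fractional Brownian covariance, arXiv:2602.19192 (2026).

\bibitem{GS} N. Guillen and L. Silvestre, The Landau equation does not blow up, \emph{Acta Math.} 234 (2025).

\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds, \emph{J. Differential Geom.} 15 (1980).

\bibitem{Hsu} E. P. Hsu, Multiplicative functional for the heat equation on manifolds with boundary, \emph{Michigan Math. J.} 50 (2002).

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998).

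\bibitem{Kendall} W. S. Kendall, Nonnegative Ricci curvature and the Brownian coupling property, \emph{Stochastics} 19 (1986).

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).

\bibitem{LV} J. Lott and C. Villani, Ricci curvature for metric-measure spaces via optimal transport, \emph{Ann. of Math.} 169 (2009).

\bibitem{Maas} J. Maas, Gradient flows of the entropy for finite Markov chains, \emph{J. Funct. Anal.} 261 (2011).

\bibitem{Mielke} A. Mielke, Geodesic convexity of the relative entropy in reversible Markov chains, \emph{Calc. Var. Partial Differential Equations} 48 (2013).

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).

\bibitem{OW} F. Otto and M. Westdickenberg, Eulerian calculus for the contraction in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 37 (2005).

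\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm, Transport inequalities, gradient estimates, entropy and Ricci curvature, \emph{Comm. Pure Appl. Math.} 58 (2005).

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{SW} D. Slep\v cev and A. Warren, Nonlocal Wasserstein distance: metric and asymptotic properties, \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{SWZ} A. Spener, F. Weber and R. Zacher, The fractional Laplacian has infinite dimension, \emph{Comm. Partial Differential Equations} 45 (2020).

\bibitem{Sturm} K.-T. Sturm, On the geometry of metric measure spaces I, II, \emph{Acta Math.} 196 (2006).

\bibitem{Wang97} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, \emph{Probab. Theory Related Fields} 109 (1997).

\bibitem{WangBook} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds}, World Scientific, 2014.

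\bibitem{WZ} F. Weber and R. Zacher, The entropy method under curvature-dimension conditions in the spirit of Bakry--\'Emery in the discrete setting of Markov chains, \emph{J. Funct. Anal.} 281 (2021).

\end{thebibliography}

\end{document}
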